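\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:groebner}}
\newtheorem*{introC}{Theorem~\ref{thm:main2}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Jets of $x^p$ via Paths and Ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jet, exterior algebra, matching, Gr\"obner basis, stable set
polytope, Ehrhart polynomial}

\begin{document}

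\begin{abstract}
Ait El Manssour and Sattelberger showed that the coefficients of
$(x_0+x_1t+\cdots+x_nt^n)^p$ generate an ideal whose colength is the Ehrhart
polynomial of the stable set polytope of a path, evaluated at $p-1$. We give a
short, self-contained proof. We take the lowest terms, for a quadratic weight,
of Pogudin's map to an exterior algebra. The variables become the edges of a
path, and the images of the proposed basis monomials then have no term in
common. With a ladder in place of the path, the method also proves the two
theorems of the same authors on $(m,2)$-jets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In differential algebra, an equation is imposed together with all of its
derivatives. Already for $x^p=0$, it takes work to decide which polynomials are
consequences of the equation. This problem goes back to Levi~\cite{Levi}, and it
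reappears in the study of arc spaces and partition identities~\cite{BMS}. We
consider its finite version, in which $x$ is a polynomial of bounded degree.

Let $R_n=\CC[x_0,\ldots,x_n]$, write
\[
(x_0+x_1t+\cdots+x_nt^n)^p=\sum_k f_kt^k,
\]
and let $C_{p,n}=\langle f_0,\ldots,f_{np}\rangle\subseteq R_n$. Sturmfels asked
whether the colength of this ideal depends polynomially on $p$. The answer is
the main theorem of Ait El Manssour and Sattelberger \cite[Theorem~2.5]{AS}.
With the convention $u_{-1}=0$, put
\[
P_n\coloneqq\bigl\{u\in\RR_{\ge0}^{n+1}\bigm| u_{i-1}+u_i\le1
\text{ for }0\le i\le n\bigr\}.
\]

\begin{introA}
The polytope $P_n$ has integral vertices, and its Ehrhart polynomial satisfies
$\dim_\CC(R_n/C_{p,n})=L_{P_n}(p-1)$ for all $n,p\in\NN$. In particular, this
dimension is a polynomial in $p$ of degree $n+1$.
\end{introA}

The difficulty is to show that the monomials with exponents in $(p-1)P_n$ are
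linearly independent modulo $C_{p,n}$. In~\cite{AS}, this is deduced from
Zobnin's Gr\"obner basis form~\cite{Zobnin} of Levi's theorem; see
also~\cite{BMS}, and \cite{FS} for the counterpart in representation theory. The
shortest complete argument known to us is that of Ait El Manssour and Pogudin
\cite[Proposition~4.2]{AP}. It uses Pogudin's map~\cite{Pogudin} to an exterior
algebra, a version of which also occurs in~\cite{FF}. Each monomial is split
into $p-1$ interlacing pieces, and each factor is assigned a pair of exterior
generators depending on its position. One induction shows that the resulting
term is absent from the images of smaller monomials. A second shows that it does
not cancel.

We keep Pogudin's map and remove the need for that analysis. Our observation is
that, if the exterior generators are interleaved and the $j$-th is given weight
$j^2$, then the lightest part of the image of $x_i$ is, up to sign,
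\[
y_i=\sum_{r=1}^{p-1}\theta_{i,r}\,\theta_{i+1,r}.
\]
Different monomials in the $y_i$ have no term in common, and the inequality
$u_{i-1}+u_i\le p-1$ says just that there are enough generators $\theta_{i,r}$
for $y^u$ to be nonzero. No monomial ordering, triangularity argument, or ring
in infinitely many variables is needed. The same choice of generators shows that
$P_n$ is a lattice polytope, so the theory of perfect graphs is not needed
either.

The method extends to two independent variables. Let $R_{m,2}$ be the polynomial
ring in the $x_{k,\ell}$ with $0\le k\le m$ and $0\le\ell\le2$, and let
$C_{p,(m,2)}$ be generated by the coefficients $f_{k,\ell}$ in
\[
\Bigl(\sum_{k,\ell}x_{k,\ell}s^kt^\ell\Bigr)^p
=\sum_{k,\ell}f_{k,\ell}s^kt^\ell .
\]
We recover the other two theorems announced in~\cite{AS}, namely
\cite[Theorems~1.13 and~2.6]{AS}. The triangulation $T_{m,2}$ and the polytope
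$P_{(m,2)}$ are recalled in Sections~\ref{sec:ladder} and~\ref{sec:dim2}.

\begin{introB}
For every $T_{m,2}$-ordering, the $f_{k,\ell}$ form a Gr\"obner basis of
$C_{p,(m,2)}$.
\end{introB}

\begin{introC}
The polytope $P_{(m,2)}$ is a lattice polytope of dimension $3(m+1)$, and
$\dim_\CC(R_{m,2}/C_{p,(m,2)})=L_{P_{(m,2)}}(p-1)$ for all $m,p\in\NN$.
\end{introC}

The proof in~\cite{AS} also adapts Pogudin's map. It proceeds by an induction on
$m$ and a recursive construction in three cases. We replace these by an explicit
coloring and a count of the rungs in a matching of a ladder. The inequalities
defining $P_{(m,2)}$ occur earlier as the difference conditions of the bases in
\cite{MP} and \cite[Theorem~3.1]{Primc}, which are obtained with vertex
operators. Passing to lowest terms is a standard device, used with a linear
weight and for another purpose in \cite[Section~4.2]{AP}. The link between sums
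of $p-1$ summands, initial terms, and colorings is in the spirit of Sturmfels
and Sullivant~\cite{SS}.

Section~\ref{sec:bases} constructs the monomial bases and
Section~\ref{sec:polytopes} counts them. The proof of Theorem~\ref{thm:main}
consists of Sections~\ref{sec:path} and~\ref{sec:dim1} alone.
Section~\ref{sec:outlook} closes with an example and a question.

\section{Jets and exterior algebras}\label{sec:bases}

In this section, $p\ge1$ and $q\coloneqq p-1$. We refer to $1,\ldots,q$ as
\emph{colors}, and we write $x^u=\prod_i x_i^{u_i}$ and $u!=\prod_i u_i!$. The
weight of a monomial is the sum of the weights of its factors.

\subsection{One independent variable: the path}\label{sec:path}
Call $u\in\NN^{n+1}$, and the monomial $x^u$, \emph{admissible} if
$u_{i-1}+u_i\le q$ for $0\le i\le n$. A \emph{$u$-coloring} is a tuple
$A=(A_0,\ldots,A_n)$ of sets of colors with $|A_i|=u_i$ and
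$A_{i-1}\cap A_i=\emptyset$, where $A_{-1}=\emptyset$. Every admissible $u$ has
one:
\begin{equation}\label{eq:color}
\text{take the first $u_i$ colors if $i$ is even, and the last $u_i$ colors if
$i$ is odd.}
\end{equation}

\begin{theorem}\label{thm:basis}
The admissible monomials form a basis of $R_n/C_{p,n}$.
\end{theorem}

\begin{proof}
\emph{Spanning.} This is Levi's reduction. Give $x_j$ the weight $j^2$. An
inadmissible monomial is divisible by some $\mu=x_{i-1}^ax_i^{p-a}$, which
occurs in $f_k$ for $k=pi-a$. All monomials $x^u$ of $f_k$ have $\sum_j u_j=p$
and $\sum_j ju_j=k$, so their weights differ by a constant from
$\sum_j u_j(j-i+1)(j-i)$. This sum is zero for $\mu$ and positive for the other
monomials of $f_k$. Hence an inadmissible monomial is congruent to a combination
of heavier monomials of the same degree. There are finitely many monomials in
each degree, so the admissible ones span.

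\emph{Independence.} Let $\Lambda$ be the exterior algebra over $\CC$ on
generators $\theta_{j,r}$, where $0\le j\le n+1$ and $r$ is a color. In
$\Lambda[t]$, with $t$ central, form the finite sums
\[
\xi_r=\theta_{0,r}+\theta_{2,r}t+\theta_{4,r}t^2+\cdots,\qquad
\eta_r=\theta_{1,r}+\theta_{3,r}t+\theta_{5,r}t^2+\cdots,
\]
and put $g=\sum_r\xi_r\eta_r$. The coefficient $g_i$ of $t^i$ in $g$ is the sum
of all $\theta_{a,r}\theta_{b,r}$ with $a$ even and $a+b=2i+1$. Thus the $g_i$
commute, and they vanish for $i>n$. As $\xi_r^2=0$, the element $g$ is a sum of
$p-1$ commuting elements of square zero, whence $g^p=0$. So $x_i\mapsto g_i$
defines a homomorphism $R_n/C_{p,n}\to\Lambda$, and it suffices to show that the
$g^u=\prod_i g_i^{u_i}$ with $u$ admissible are independent.

Give $\theta_{j,r}$ the weight $j^2$. For $a+b=2i+1$, the sum $a^2+b^2$ is least
exactly when $\{a,b\}=\{i,i+1\}$. Therefore
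\[
g_i=\pm y_i+(\text{heavier terms}),\qquad
y_i\coloneqq\sum_r\theta_{i,r}\theta_{i+1,r},
\]
and so $g^u=\pm y^u+(\text{heavier terms})$. The lightest part of a nontrivial
linear relation among the $g^u$ is thus a nontrivial linear relation among the
$y^u$. The summands of $y_i$ commute and have square zero, so
\begin{equation}\label{eq:expand}
y^u=u!\sum_{u\text{-colorings }A}\theta_A,\qquad
\theta_A\coloneqq\prod_{i=0}^n\,\prod_{r\in A_i}\theta_{i,r}\theta_{i+1,r}\ne0 .
\end{equation}
For $0\le i\le n$, the monomial $\theta_A$ contains $\theta_{i,r}$ exactly when
$r\in A_{i-1}\sqcup A_i$. It therefore determines $A_0,A_1,\ldots,A_n$ in turn.
Hence nothing cancels in~\eqref{eq:expand}, and different $y^u$ share no
monomial. For admissible $u$, the sum is nonempty by~\eqref{eq:color}. These
$y^u$ are therefore independent.
\end{proof}

\begin{remark}
Zobnin's theorem is now a consequence. Put $x_j=x^{(j)}/j!$. By Leibniz' rule,
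setting $x^{(j)}=0$ for $j>n$ turns $(x^p)^{(k)}$ into $k!f_k$. Since $n$ is
arbitrary, the differential ideal of $x^p$ contains no nonzero combination of
admissible monomials. Consider an ordering for which the leading monomials of
the $(x^p)^{(k)}$ are the $x_{i-1}^ax_i^{p-a}$. Dividing an element of the ideal
by the $(x^p)^{(k)}$ leaves such a combination as remainder. The remainder is
thus zero, and the $(x^p)^{(k)}$ form a Gr\"obner basis.
\end{remark}

\subsection{Two independent variables: the ladder}\label{sec:ladder}
Let $V=\{0,\ldots,m\}\times\{0,1,2\}$. For $0\le i\le m$, the four \emph{cells}
at $(i,1)$ are the sets
\[
\{(i,1),v,v'\}\cap V,\qquad v\in\{(i,0),(i,2)\},\quad
v'\in\{(i-1,2),(i+1,0)\}.
\]
For $m\ge1$, the maximal cells are the $4m$ triangles of the triangulation
$T_{m,2}$ of~\cite{AS}. For $m=0$, they are the two unit segments, which then
take the place of triangles. A \emph{$T_{m,2}$-ordering} is a monomial ordering
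for which the leading monomial of each $f_{k,\ell}$, with $0\le k\le mp$ and
$0\le\ell\le2p$, is supported on a cell.

A subset of $V$ is \emph{stable} if it meets each cell at most once. We call
$u\in\NN^V$, and $x^u$, \emph{admissible} if the entries of $u$ on each cell sum
to at most $q$. Reading entries outside $V$ as zero, this means
\begin{equation}\label{eq:adm}
u_{i,1}+\max(u_{i,0},u_{i,2})+\max(u_{i-1,2},u_{i+1,0})\le q
\qquad(0\le i\le m).
\end{equation}

\begin{lemma}\label{lem:color}
If $u$ is admissible, there are stable sets $S_1,\ldots,S_q$ such that each
$v\in V$ lies in exactly $u_v$ of them.
\end{lemma}

\begin{proof}
For $\ell\ne1$, give $(k,\ell)$ the first $u_{k,\ell}$ colors if $k$ is even and
the last $u_{k,\ell}$ colors if $k$ is odd. On the cells at $(i,1)$, this uses
an initial and a final segment of the colors, whose lengths are the two maxima
in~\eqref{eq:adm}. So these segments are disjoint, and we can give $u_{i,1}$ of
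the remaining colors to $(i,1)$. Let $S_r$ consist of the points with color $r$.
\end{proof}

\begin{lemma}\label{lem:light}
Give $x_{k,\ell}$ the weight $(2k+\ell)^2$. A monomial of degree $p$ supported
on a cell is strictly lighter than every other monomial of the coefficient
$f_{a,b}$ in which it occurs.
\end{lemma}

\begin{proof}
Fix $i$ and put $d=2(k-i)+\ell-1$, which is odd for $\ell\ne1$. The four
functions
\[
d^2+d,\qquad d^2-d,\qquad d^2+(\ell-1),\qquad d^2-(\ell-1)
\]
are nonnegative on $V$, and their zero sets are the four cells at $(i,1)$. Each
differs from $(2k+\ell)^2$ by an affine function of $(k,\ell)$, and such a
function contributes equally to all monomials of $f_{a,b}$. So a monomial of
$f_{a,b}$ supported on a given cell is strictly lighter than those not supported
on it. The points of a cell are affinely independent, so $f_{a,b}$ has at most
one monomial supported there.
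\end{proof}

\begin{theorem}\label{thm:basis2}
The admissible monomials form a basis of $R_{m,2}/C_{p,(m,2)}$.
\end{theorem}

\begin{proof}
An inadmissible monomial has a divisor of degree $p$ supported on a cell. By
Lemma~\ref{lem:light}, it is congruent to a combination of heavier monomials of
the same degree. Hence the admissible monomials span.

For independence, take exterior generators $\theta_{j,r}$ with $0\le j\le2m+3$,
and put $g=\sum_r\xi_r\eta_r$, where now
\begin{align*}
\xi_r&=(\theta_{0,r}+\theta_{1,r}t)+(\theta_{4,r}+\theta_{5,r}t)s
 +(\theta_{8,r}+\theta_{9,r}t)s^2+\cdots,\\
\eta_r&=(\theta_{2,r}+\theta_{3,r}t)+(\theta_{6,r}+\theta_{7,r}t)s
 +(\theta_{10,r}+\theta_{11,r}t)s^2+\cdots.
\end{align*}
Every term $\theta_{a,r}\theta_{b,r}$ of the coefficient $g_{k,\ell}$ of
$s^kt^\ell$ in $g$ has $a\ne b$ and $a+b=4k+2+\ell$. Since $a+b\le4m+5$ and $g$
has degree at most $2$ in $t$, only indices $(k,\ell)\in V$ occur. Again
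$g^p=0$, so $x_v\mapsto g_v$ defines a homomorphism on $R_{m,2}/C_{p,(m,2)}$.
For $\ell=0,1,2$, the closest pair of distinct integers with sum $4k+2+\ell$ is
\[
e_{k,0}=\{2k,2k+2\},\qquad e_{k,1}=\{2k+1,2k+2\},\qquad
e_{k,2}=\{2k+1,2k+3\},
\]
and this pair occurs in $g_{k,\ell}$ once for each color. Give $\theta_{j,r}$
the weight $j^2$. Then $g_v=\pm y_v+(\text{heavier terms})$, where
$y_v=\sum_r\theta_{a,r}\theta_{b,r}$ for $e_v=\{a<b\}$. As in
Theorem~\ref{thm:basis}, it suffices to show that the $y^u$ with $u$ admissible
are independent.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=2,yscale=1.4,
  nd/.style={circle,draw,inner sep=1.5pt,font=\small}]
\foreach \j/\x in {0/0,2/1,4/2,6/3} {\node[nd] (n\j) at (\x,0) {$\j$};}
\foreach \j/\x in {1/1,3/2,5/3,7/4} {\node[nd] (n\j) at (\x,1) {$\j$};}
\draw (n0)--node[below]{$e_{0,0}$}(n2);
\draw (n2)--node[below]{$e_{1,0}$}(n4);
\draw (n4)--node[below]{$e_{2,0}$}(n6);
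\draw (n1)--node[above]{$e_{0,2}$}(n3);
\draw (n3)--node[above]{$e_{1,2}$}(n5);
\draw (n5)--node[above]{$e_{2,2}$}(n7);
\draw (n1)--node[right]{$e_{0,1}$}(n2);
\draw (n3)--node[right]{$e_{1,1}$}(n4);
\draw (n5)--node[right]{$e_{2,1}$}(n6);
\end{tikzpicture}
\caption{The ladder for $m=2$.}\label{fig:ladder}
\end{figure}

The $e_v$ are the edges of a ladder with rungs $e_{k,1}$, see
Figure~\ref{fig:ladder}. Identify $v$ with $e_v$. The edges at the node $2k+1$
are $(k-1,2),(k,1),(k,2)$, and those at $2k+2$ are $(k,0),(k,1),(k+1,0)$, as far
as they lie in $V$. Both sets are cells, so every stable set is a matching. The
\emph{opposite} edges $(k,2)$ and $(k+1,0)$ also lie in a common cell, so no
stable set contains both.

\begin{claim}
If $S$ is stable and $M\ne S$ is a matching that covers the same nodes, then $M$
has fewer rungs than $S$.
\end{claim}

Indeed, the symmetric difference of $S$ and $M$ is a nonempty disjoint union of
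cycles whose edges alternate between $S$ and $M$. A cycle in a ladder bounds a
rectangle. It has two rungs, and the two neighbors of either rung in the cycle
are opposite edges. These neighbors belong to the same matching, which cannot be
$S$. So both rungs belong to $S$, proving the claim.

Expanding as in~\eqref{eq:expand} gives $y^u=u!\sum_{\mathbf M}\pm
\theta_{\mathbf M}$. Here $\mathbf M=(M_1,\ldots,M_q)$ runs over the tuples of
matchings in which each $v$ occurs $u_v$ times, and $\theta_{\mathbf M}$ is the
product, in a fixed order, of those $\theta_{j,r}$ for which $M_r$ covers $j$.
Suppose that $\sum_u c_uy^u=0$ is a nontrivial relation with all $u$ admissible.
Among the $u$ with $c_u\ne0$, choose one minimizing $\sum_k u_{k,1}$, and let
$\mathbf S=(S_1,\ldots,S_q)$ be as in Lemma~\ref{lem:color}. By the claim, any
other tuple $\mathbf M$ with $\theta_{\mathbf M}=\theta_{\mathbf S}$ has fewer
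than $\sum_k u_{k,1}$ rungs in total, so it does not contribute to the relation.
The coefficient of $\theta_{\mathbf S}$ is therefore $\pm c_uu!\ne0$, a
contradiction.
\end{proof}

Let $\CC[x^{(\le m,\le2)}]$ be the ring of partial differential polynomials in
$x$, modulo all derivatives $x^{(k,\ell)}$ with $(k,\ell)\notin V$. We identify
it with $R_{m,2}$ via $x^{(k,\ell)}=k!\,\ell!\,x_{k,\ell}$. The Taylor expansion
$F\mapsto\sum F^{(k,\ell)}s^kt^\ell/(k!\,\ell!)$ is multiplicative by Leibniz'
rule. Hence $(x^p)^{(k,\ell)}=k!\,\ell!\,f_{k,\ell}$, and the differential ideal
of $x^p$ is $C_{p,(m,2)}$.

\begin{theorem}\label{thm:groebner}
For every $T_{m,2}$-ordering, the $f_{k,\ell}$ with $0\le k\le mp$ and
$0\le\ell\le2p$ form a Gr\"obner basis of $C_{p,(m,2)}$. Equivalently, the
corresponding derivatives $(x^p)^{(k,\ell)}$ form a Gr\"obner basis of the
differential ideal of $x^p$ in $\CC[x^{(\le m,\le2)}]$.
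\end{theorem}

\begin{proof}
Each monomial of degree $p$ supported on a cell occurs in some $f_{k,\ell}$. By
Lemma~\ref{lem:light}, no other monomial of $f_{k,\ell}$ is supported on any
cell, so it is the leading monomial. Division by the $f_{k,\ell}$ therefore
leaves a combination of admissible monomials as remainder. For an element of
$C_{p,(m,2)}$, this remainder is zero by Theorem~\ref{thm:basis2}.
\end{proof}

\section{From monomial bases to lattice polytopes}\label{sec:polytopes}

\subsection{The dimension of $R_n/C_{p,n}$}\label{sec:dim1}
We use Ehrhart's theorem \cite[Chapter~3]{BR}: if $P\subseteq\RR^d$ is a
$d$-dimensional polytope with integral vertices, there is a polynomial $L_P$ of
degree $d$ with $L_P(q)=|qP\cap\ZZ^d|$ for all integers $q\ge0$. For the
degenerate value $p=0$ only, we also use that $(-1)^dL_P(-1)$ is the number of
interior lattice points of $P$ \cite[Chapter~4]{BR}.

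\begin{theorem}\label{thm:main}
The polytope $P_n$ has integral vertices, and
$\dim_\CC(R_n/C_{p,n})=L_{P_n}(p-1)$ for all $n,p\in\NN$. In particular, this
dimension is a polynomial in $p$ of degree $n+1$.
\end{theorem}

\begin{proof}
The polytope $P_n$ lies in the unit cube and contains $0$ and the unit vectors,
so it has dimension $n+1$. Let $z$ be a vertex. It is rational, so $u=qz$ is
integral for some $q\ge1$. Take the $u$-coloring~\eqref{eq:color} with $q$
colors. The sets $S_r=\{i\mid r\in A_i\}$ contain no two consecutive integers,
so their indicator vectors lie in $P_n$, and $z$ is their average. Being a
vertex, $z$ equals each of them. Thus $P_n$ has integral vertices, and it is the
stable set polytope of the path on $0,\ldots,n$.

For $p\ge1$, the lattice points of $(p-1)P_n$ are the admissible vectors, and
Theorem~\ref{thm:basis} gives the formula. For $p=0$ both sides vanish, since
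$C_{0,n}=R_n$ and the unit cube has no interior lattice point.
\end{proof}

\begin{example}[$n=2$]
Here $g_0=y_0$, $g_2=y_2$, and $g_1=-y_1+\sum_r\theta_{0,r}\theta_{3,r}$. The
two parts of $g_1$ have weights $5$ and $9$, and the proof discards the second.
Once $u_1$ is chosen, each of $u_0$ and $u_2$ has $p-u_1$ admissible values. So
$\dim_\CC(R_2/C_{p,2})=1^2+\cdots+p^2=p(p+1)(2p+1)/6$.
\end{example}

\subsection{The dimension of $R_{m,2}/C_{p,(m,2)}$}\label{sec:dim2}
Let $P_{(m,2)}$ be the set of all $u\in\RR_{\ge0}^V$ whose entries sum to at
most $1$ on each triangle of $T_{m,2}$, or equivalently on each cell.

\begin{theorem}\label{thm:main2}
The polytope $P_{(m,2)}$ is a lattice polytope of dimension $3(m+1)$, and
$\dim_\CC(R_{m,2}/C_{p,(m,2)})=L_{P_{(m,2)}}(p-1)$ for all $m,p\in\NN$.
\end{theorem}

\begin{proof}
This polytope also lies in the unit cube and contains $0$ and the unit vectors.
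If $z$ is a vertex and $qz$ is integral for some $q\ge1$, then
Lemma~\ref{lem:color} writes $z$ as an average of indicator vectors of stable
sets. These lie in $P_{(m,2)}$, so $z$ is one of them. The formula follows from
Theorem~\ref{thm:basis2} for $p\ge1$, and both sides vanish for $p=0$.
\end{proof}

\section{The ladder and other triangulations}\label{sec:outlook}

The count of rungs is the one step in two variables with no counterpart in one
variable. The smallest case shows where it enters.

\begin{example}[$m=1$]
The ladder has a single cycle, on the nodes $1,2,3,4$. For $p=2$, we drop the
color from the notation and find
\[
y_{0,1}y_{1,1}=\theta_1\theta_2\theta_3\theta_4=-y_{0,2}y_{1,0}.
\]
Of these two matchings, only the one made of rungs is stable. There are six
stable pairs and no stable triple, so $\dim_\CC(R_{1,2}/C_{2,(1,2)})=1+6+6=13$.
For $p\ge3$, both $x_{0,1}x_{1,1}$ and $x_{0,2}x_{1,0}$ are admissible, and the
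corresponding products of the $y_v$ have terms in common. The number of rungs
separates them.
\end{example}

The computations in \cite[Section~3]{AS} yield Gr\"obner bases for two
triangulations of the $3\times2$ rectangle that are not mirror images of
$T_{3,2}$. Our argument does not address these.

\begin{question}
Can those triangulations be treated, for all $p$, by choosing other weights on
the generators of the exterior algebra?
\end{question}

\begin{thebibliography}{99}
\small

\bibitem{AP}
R.~Ait El Manssour and G.~Pogudin.
Multiplicity structure of the arc space of a fat point.
\emph{Algebra Number Theory}, 18, 2024. arXiv:2111.10446.

\bibitem{AS}
R.~Ait El Manssour and A.-L.~Sattelberger.
Combinatorial differential algebra of $x^p$.
\emph{J. Symbolic Comput.}, 114, 2023. arXiv:2102.03182.

\bibitem{BR}
M.~Beck and S.~Robins.
\emph{Computing the Continuous Discretely}.
Springer, second edition, 2015.

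\bibitem{BMS}
C.~Bruschek, H.~Mourtada, and J.~Schepers.
Arc spaces and the Rogers--Ramanujan identities.
\emph{Ramanujan J.}, 30:9--38, 2013. arXiv:1101.4950.

\bibitem{FF}
B.~Feigin and E.~Feigin.
Integrable $\widehat{\mathfrak{sl}}_2$-modules as infinite tensor products.
arXiv:math/0205281, 2002.

\bibitem{FS}
B.~Feigin and A.~Stoyanovsky.
Functional models for representations of current algebras and semi-infinite
Schubert cells.
\emph{Funct. Anal. Appl.}, 28:55--72, 1994.

\bibitem{Levi}
H.~Levi.
On the structure of differential polynomials and on their theory of ideals.
\emph{Trans. Amer. Math. Soc.}, 51:532--568, 1942.

\bibitem{MP}
A.~Meurman and M.~Primc.
Annihilating fields of standard modules of $\mathfrak{sl}(2,\CC)^{\sim}$ and
combinatorial identities.
\emph{Mem. Amer. Math. Soc.}, 137(652), 1999.

\bibitem{Pogudin}
G.~Pogudin.
Prime differential nilalgebras exist.
arXiv:1304.5765, 2013.

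\bibitem{Primc}
M.~Primc.
Combinatorial bases of modules for affine Lie algebra $B_2^{(1)}$.
arXiv:1002.3535, 2010.

\bibitem{SS}
B.~Sturmfels and S.~Sullivant.
Combinatorial secant varieties.
\emph{Pure Appl. Math. Q.}, 2:867--891, 2006.

\bibitem{Zobnin}
A.~I.~Zobnin.
One-element differential standard bases with respect to inverse lexicographical
orderings.
\emph{Fundam. Prikl. Mat.}, 14(4):121--135, 2008.

\end{thebibliography}
\end{document}
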